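\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{\bf Beauville--Bogomolov lattices for finite symplectic quotients of fourfolds of $K3^{[2]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group of symplectic automorphisms of a manifold $X$ of $K3^{[2]}$-type, and let $Y$ be a $\Q$-factorial terminalization of $X/G$. For every $G$, we describe the Beauville--Bogomolov lattice and the Fujiki constant of $Y$ by explicit congruences at finitely many points of $X$. The case of an involution is a theorem of Menet. If no element of order 3 fixes a surface and the Sylow 2-subgroups are cyclic or dihedral, we solve the congruences by a closed formula. We also compute the lattices of the fourfolds with $b_2=4$ attached to $L_2(11)$, $\mathfrak A_7$ and $L_3(4)$.
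\end{abstract}

\section*{Introduction}

Many of the known irreducible symplectic varieties are obtained by dividing a symplectic manifold $X$ by a finite symplectic group $G$ and taking a $\Q$-factorial terminalization $Y$ of the quotient. The study of their periods, moduli and automorphisms starts from the lattice $H^2(Y,\Z)$ with its Beauville--Bogomolov form. The rational quadratic space is easy to find, but the integral lattice is known in few cases.

Suppose that $X$ is of $K3^{[2]}$-type. When $G$ has order 2, Menet \cite{Men15} proved that the lattice is $E_8(-1)\oplus U(2)^3\oplus(-2)^2$ and that the Fujiki constant is 6. He later treated groups of order 3, 5, 7 and 11 with isolated fixed points \cite{Men18,Men22}, and, with Kapfer, an involution of the generalized Kummer fourfold \cite{KM}. These papers use Poincar\'e duality and Smith theory for groups of prime order. For a few other actions, $Y$ turns out to belong to a deformation class whose lattice is known \cite{Fujiki,Kawatani,Men33}.

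The possible groups $G$ were classified by H\"ohn and Mason \cite{HM}. Betti numbers, fundamental groups and singularities of many of the varieties $Y$ are determined in \cite{Men33,BGMM,Mazzon}. Recently, Donten-Bury, Kapustka, Piroddi and Wawak \cite{DKPW} showed that the groups $L_3(4)$, $\mathfrak A_7$ and $L_2(11)$ give fourfolds with $b_2=4$ and non-quotient singularities. To our knowledge, the lattices have not been computed outside the cases listed above.

We extend Menet's theorem to every finite symplectic group (Theorem \ref{main}). The action need not come from a K3 surface, and $Y$ need not be an orbifold. The answer is expressed through the weights of linearized line bundles at finitely many points of $X$. Suppose moreover that no element of order 3 fixes a surface. We then turn the answer into a closed formula in the invariant lattice of $G$ (Theorem \ref{formula}). The formula always holds after inverting 2. It holds over $\Z$ if the Sylow 2-subgroups are cyclic or dihedral, and also for $L_3(4)$. For the remaining groups we do not obtain a closed formula over $\Z$, and our description is that of Theorem \ref{main}.

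Our method is to view an integral class as a line bundle and to ask where it is locally free. In the first section we solve this local problem. In the second section we prove the two theorems. In the third section we apply them to the fourfolds of \cite{DKPW}, and to the dihedral group of order 8, which gives an odd unimodular lattice.

\section{\bf Cartier divisors on the terminalization of a quotient singularity}

Throughout, $X$ is a projective manifold of $K3^{[2]}$-type, $\Lambda=H^2(X,\Z)$ carries the Beauville--Bogomolov form $q$, and $G$ is a finite group of symplectic automorphisms of $X$. Projectivity is only a convenience, since every pair $(X,G)$ deforms to a projective one. A \emph{terminalization} is a projective crepant birational morphism from a $\Q$-factorial terminal variety; it exists by \cite{BCHM}. We write $C_m$ for the cyclic group of order $m$, $D_m$ for the dihedral group of order $2m$, and $\zeta_m=e^{2\pi i/m}$.

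Fix $x\in X$, and put $V=T_xX$ and $\Gamma=G_x\subset Sp(V)$. An element $r\in\Gamma$ is a \emph{reflection} if $V^r$ is a plane. Its order $m_r$ is 2 or 3, by (F1) below. Let $\nu_r$ be the monomial valuation with weights $1$ and $m_r-1$ on the coordinates where $r$ acts by $\zeta_{m_r}$ and $\zeta_{m_r}^{-1}$, and weight 0 on the other two. The exceptional divisors $E_r$ of a terminalization of $V/\Gamma$ correspond to the conjugacy classes of reflections, and $E_r$ has valuation $\nu_r/m_r$ \cite{IR}.

A \emph{pair} $(\chi,a)$ consists of a character $\chi:\Gamma\to\C^*$ and an integer-valued class function $r\mapsto a_r$ on the reflections, such that $\chi(r)=\zeta_{m_r}^{a_r}$. It defines a divisorial sheaf $\cO(\chi,a)$ on the terminalization. Its sections are the meromorphic functions $f$ with $f\circ\gamma=\chi(\gamma)f$ which are regular off the exceptional divisors and satisfy $\nu_r(f)\geq a_r$ along them. Every divisorial sheaf comes from a unique pair, and $\cO(\chi,a)$ is $\Q$-linearly equivalent to $-\sum a_rE_r/m_r$.

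We call $\Gamma$ \emph{split} if it permutes the two planes $V_1=(V^r)^\perp$ and $V_2=V^r$ for some reflection $r\in\Gamma$. In that case we fix one such decomposition. Let $R_i=\Gamma\cap SL(V_i)$, which is cyclic of order at most 3, and let $R=R_1\times R_2$. Let $Z=Z_1\times Z_2$, where $Z_i$ is the minimal resolution of $V_i/R_i$. The restriction of a pair to $R$ defines a line bundle $\cL$ on $Z$, on which $\Gamma/R$ acts by $f\mapsto\chi(\gamma)f\circ\gamma^{-1}$. A point of $Z$ is \emph{reflected} if it is fixed by a reflection in $\Gamma\setminus R$.

For example, suppose that $R=\{\pm1,\pm u\}$ with $R_1=\langle u\rangle$. A point of $Z$ over the origin is a couple of lines $\ell_i\subset V_i$, and the fibre of $\cL$ there is
\begin{equation}\label{fibre}
\chi\otimes\ell_1^{-a_u}\otimes\ell_2^{-a_{-u}}.
\end{equation}
If $R=\langle u\rangle$ has order 2, the same holds with $\ell_2$ omitted.

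\begin{defi}
If $\Gamma$ is split, a pair is \emph{admissible} when the stabilizer of every unreflected point of $Z$ over the origin acts trivially on the fibre of $\cL$.

If $\Gamma$ is not split, a pair is \emph{admissible} when $\chi(\gamma)=1$ for every $\gamma$ that has no reflection among its powers, and moreover $3\mid a$ if $\Gamma\simeq D_5\times C_3$.
\end{defi}

\begin{prop}\label{local}
The sheaf $\cO(\chi,a)$ is invertible if and only if $(\chi,a)$ is admissible.
\end{prop}

\subsection{Reminder on symplectic actions}

We use the following facts from the classification of H\"ohn and Mason \cite[Theorem A, Sections 4, 7 and 8]{HM}, which builds on work of Mongardi (see \cite{Mongardi}).
\begin{itemize}
\item[(F1)] The order of an element of $G$ is at most 9, or is 11, 12, 14 or 15. An involution fixes a K3 surface and 28 points. An element of order 3 fixes either 27 points or an abelian surface; in the second case we call it \emph{special}. All other non-trivial elements have isolated fixed points. An element with a special power has order 3, 6, 9 or 12, and every element of order 9 or 12 has a special power. An involution, an element of order 4 and a special element have traces $7$, $3$ and $-4$ on $\Lambda$.
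\item[(F2)] The group $G$ embeds in $M_{23}$, in $3^{1+4}{:}2.2^2$ or in $3^4{:}\mathfrak A_6$.
\item[(F3)] Suppose that $G$ has no special element and is one of $C_2$, $C_3$, $C_4$, $C_5$, $C_7$, $C_8$, $D_2$, $D_4$, $C_3^2$. Then $(X,G)$ deforms to $(S^{[2]},G)$ with the action induced from a K3 surface $S$.
\end{itemize}
Recall also that $\Lambda^G$ has rank at least 3. By the holomorphic Lefschetz formula, a symplectic automorphism of $X$, or of a K3 surface, has a fixed point.

\begin{lemme}\label{groups}
The group $G$ contains none of $D_7$, $D_8$, $D_{11}$, $D_{15}$, $C_2\times C_8$, $C_2\times C_{14}$ and $2^{1+4}_-$. If it contains $C_3\times C_6$, then $16\nmid|G|$.
\end{lemme}
\begin{proof}
The last two groups in (F2) have orders $2^33^5$ and $2^33^65$ and no element of order 15. So it is enough to consider $M_{23}$. There, elements of order 7, 11 and 15 are not conjugate to their inverses, and elements of order 6, 8 and 14 have centralizers of order 12, 8 and 14 \cite{Atlas}.

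It remains to exclude $D_8$ and $2^{1+4}_-$. A Sylow 2-subgroup $P$ of $M_{23}$ is the extension of the group $P_0$ of unitriangular $3\times3$ matrices over $\mathbb F_4$ by the field automorphism. The group $P_0$ has exponent 4, and each of its involutions lies in a normal subgroup $C_2^4$ of $P$ with quotient $D_4$. If two involutions had a product of order 8, one of them would lie in $P_0$, hence in a normal $C_2^4$. Their product would then have order at most 4. Finally, $2^{1+4}_-$ has 2-rank 2, so it would meet $C_2^4$ in a normal subgroup of order 4. The quotient $C_2^3$ does not embed in $D_4$.
\end{proof}

\subsection{Change of birational model}

\begin{lemme}\label{model}
Let $\Gamma\subset Sp(V)$ be any finite group.
\begin{itemize}
\item[(1)] Let $Y_1\to V/\Gamma$ be a projective crepant model and $Y\to Y_1$ a terminalization. A Weil divisor on $Y$ which is numerically trivial over $Y_1$ is Cartier if and only if its image on $Y_1$ is Cartier.
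\item[(2)] If $\cO(\chi,a)$ is invertible on one terminalization of $V/\Gamma$, it is invertible on all of them. We then call the pair \emph{Cartier}.
\item[(3)] Let $Y\to M$ be a terminalization of a variety with symplectic quotient singularities. Over a small neighbourhood of a point with local group $\Gamma$, the sheaf $\cO(\chi,a)$ is invertible if and only if it is $\Q$-Cartier and the pair is Cartier.
\end{itemize}
\end{lemme}
\begin{proof}
(1) This follows from the relative base point free theorem.

(2) Let $Y$ and $Y'$ be two terminalizations; their singularities are isolated. We use the families constructed by Namikawa for \cite[Corollary 25]{Nam08}. They are $\C^*$-equivariant locally trivial deformations $\mathcal Y,\mathcal Y'\to\C$ of $Y$ and $Y'$, which are isomorphic over $t\neq0$ and along the common open part of $Y$ and $Y'$.

Let $D$ be Cartier on $Y$, with transform $D'$ on $Y'$. The $\C^*$-action contracts $\mathcal Y$ and $Y$ to the same compact fibre, so $c_1(D)$ extends to $\mathcal Y$. The smooth loci of $\mathcal Y$ and $\mathcal Y'$ agree outside codimension 2. We thus get a class in $H^2(\mathcal Y'_{\rm reg},\Z)$ which extends $c_1(D')$. For $t\neq0$, it vanishes on the links of the singular points of $\mathcal Y'_t=\mathcal Y_t$. By local triviality, the same is true for $t=0$. The local class group of an isolated rational singularity embeds in $H^2$ of its link, so $D'$ is Cartier.

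(3) Since $M$ is $\Q$-factorial, $Y$ is the Proj of the section algebra of an exceptional divisor. Locally this algebra is defined by lower bounds on the $\nu_r$, so it is homogeneous. Hence $Y$ is locally an open part of a $\C^*$-equivariant terminal model of $V/\Gamma$. Apply (1) to a small $\Q$-factorialization of this model.
\end{proof}

\subsection{The stabilizers}

We return to $\Gamma=G_x$.

\begin{lemme}\label{nonsplit}
If $\Gamma$ contains a reflection and is not split, then all its reflections are involutions and $\Gamma$ is one of
$$D_3,\qquad D_5,\qquad D_5\times C_3,\qquad D_6,\qquad SD_{16},\qquad GL_2(3).$$
\end{lemme}
\begin{proof}
We regard $\Gamma$ as a subgroup of the compact group $Sp(2)=Spin(5)$. It acts by conjugation on the space $\R^5$ of traceless quaternionic hermitian $2\times2$ matrices, where $uv+vu=2\langle u,v\rangle$. The unit vectors are the reflections of order 2, and a line in $\R^5$ corresponds to a decomposition $V_1\oplus V_2$.

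\emph{Reflections of order 3.} Suppose that they generate a subgroup $W_3\neq1$. It has no subgroup of index 2. If it preserves a line of $\R^5$, then every reflection of order 3 fixes one of the two corresponding planes, and $\Gamma$ is split. So $\R^5$ is irreducible under $W_3$, or is a sum of irreducible pieces $\R^2\oplus\R^3$. Thus $W_3$ has even order, and its Sylow 2-subgroups are not cyclic. They contain $C_2^2$ or $Q_8$. As there is no reflection of order 4, we get $-1\in W_3$.

There is no element of order 10, so $5\nmid|W_3|$. Hence the decomposition is $\R^2\oplus\R^3$, with images $C_3$ and $\mathfrak A_4$. The commutator subgroup $Q_8$ and a reflection then generate a group $SL_2(3)$ whose eight elements of order 3 are special. Let $t$ be the trace on $\Lambda$ of its elements of order 6. Comparing the invariants of $C_6$ and $C_3$ gives $(22+2t)/6\leq5$, so $t\leq4$. The invariant lattice of $SL_2(3)$ therefore has rank $(23+7+18-32+8t)/24\leq2$, which is impossible.

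From now on all reflections are involutions. By (F1), $\Gamma$ has no element of order 9, 10 or 12. Let $W$ be the subgroup generated by the reflections. The reflections and their opposites form a $\Gamma$-stable root system $\Phi\subset\R^5$, in which no couple $\pm u$ is $\Gamma$-stable.

\emph{The case $-1\notin\Gamma$.} Orthogonal roots satisfy $(uv)^2=-1$, so there are none. Thus $\Phi$ has rank 2 and $W=D_m$ with $m$ odd. By Lemma \ref{groups}, $m$ is 3 or 5. Conjugation preserves the eigenvalues of a rotation, so $\Gamma$ acts on $W$ by inner automorphisms. Hence $\Gamma=W\times C$, where $C\subset Spin(3)$ is cyclic of odd order. This order is prime to $m$, since $C_m^2$ would contain a reflection of order $m$. The list of orders leaves $D_3$, $D_5$ and $D_5\times C_3$.

\emph{The case $-1\in\Gamma$.} A subsystem $I_2(k)$ generates $D_{2k}$, so $\Phi$ is simply laced. The subsystems $A_4$, $A_2+2A_1$, $2A_2$ and $4A_1$ would give, respectively, an element of order 10, an element of order 12, a reflection of order 3 and the group $2^{1+4}_-$. The systems $A_1$, $A_2+A_1$ and $A_3+A_1$ have a stable couple $\pm u$. If $\Phi=3A_1$, an element of order 3 permutes the three couples and commutes with $u_1u_2u_3$, which has order 4. Therefore $\Phi$ is $2A_1$, $A_2$ or $A_3$.

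We claim that the kernel of $\Gamma\to\Aut\Phi$ is $\pm1$. Otherwise it contains an element $h\in Spin(\Phi^\perp)$ of order 4 or of odd prime order. Choose roots $u,v$ such that $uv$ has order 3 if $\Phi=A_2$, and order 4 in the other cases. If $h$ and $uv$ both have order 4, then $huv$ is a root orthogonal to $u$ and $v$, and there is no such root. If both have order 3, we get a reflection of order 3. Otherwise $\langle-1,h,uv\rangle$ has an element of order 12 or of order at least 20. This proves the claim.

The image of $W$ has index 2 in $\Aut\Phi$. For $A_2$ and $A_3$, it does not contain $-\mathrm{id}$. An element acting on $\Phi$ by $-\mathrm{id}$ induces an involution of $\R^5$. So it is a reflection orthogonal to $\Phi$, or else $\Phi=A_2$ and it is an element of order 4 commuting with $uv$. Both are impossible. Hence $\Gamma=W$, which is $D_6$ or $GL_2(3)$.

For $2A_1$, we have $\Gamma=\langle D_4,g\rangle$, where $g$ acts on $\Phi$ by a quarter turn. Write $g=g'h$ with $g'\in Spin(2)$ of order 8 and $h\in Spin(3)$. Then $h^2$ lies in the kernel, so $h^2=\pm1$. As $\Gamma\neq D_8$, the element $h$ has order 4, and $\Gamma=SD_{16}$.
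\end{proof}

\begin{lemme}\label{split}
If $\Gamma$ is split, the stabilizer in $\Gamma/R$ of a reflected point $z$ over the origin is $D_k$ with $1\leq k\leq4$. It acts on $T_zZ$ by two copies of its standard plane representation.
\end{lemme}
\begin{proof}
Let $\Gamma_0$ be the subgroup preserving each $V_i$. Then $\Gamma_0/R$ acts faithfully on each $Z_i$. A reflection $s\notin R$ is an involution exchanging the planes, so $R_1\simeq R_2$. The stabilizer is $K\rtimes\langle s\rangle$ with $K\subset\Gamma_0/R$. We must show that $K$ is cyclic of order at most 4 and is inverted by $s$.

Suppose that $R_1=\langle u\rangle$ has order 2. Then $K$ is cyclic of some order $k$, and its preimage in $\Gamma$ is $C_2\times C_{2k}$. There is no reflection of order 3, so $k\leq3$ by (F1) and Lemma \ref{groups}. If $k=3$ and $s$ centralizes $K$, then $su$ has order 4 and commutes with an element of order 3. This is impossible.

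Suppose that $R_1=\langle r\rangle$ has order 3. An element of order 3 of $\Gamma_0/R$ would lift to an element of order 9 whose cube is not special. An element of prime order $p\geq5$ would give an element of order $3p$ with $r$ among its powers. So $\Gamma=R\rtimes Q$ for a 2-group $Q\ni s$. If $Q\cap\Gamma_0\neq1$, it contains $-1$, and $|Q|\leq8$ by Lemma \ref{groups}. Thus $Q\cap\Gamma_0$, which embeds in $SL(V_1)$, is cyclic of order at most 4. Suppose that it has an element $j$ of order 4 commuting with $s$. Then $j$ acts on $R$ by $\pm1$. Hence $j$ or $js$ commutes with $rsr^{-1}s$, which is not special. This contradicts (F1).
\end{proof}

\subsection{Proof of Proposition \ref{local}}

If $\Gamma$ has no reflection, $V/\Gamma$ is terminal and both conditions say that $\chi=1$.

\subsubsection{Split groups}

A terminalization of $Z/(\Gamma/R)$ is a terminalization of $V/\Gamma$. By the $\C^*$-action, it suffices to examine the points $z$ over the origin. If $z$ is unreflected, the quotient is terminal near $z$, and $\cL$ descends if and only if the stabilizer acts trivially on $\cL_z$. If $z$ is reflected, the local group is a Weyl group of type $A_1$, $2A_1$, $A_2$ or $B_2$, by Lemma \ref{split}. These singularities have symplectic resolutions, so there is no condition, by Lemma \ref{model}.

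\subsubsection{The groups with a dihedral reflection subgroup}

The blow-up used here is modelled on the one studied in \cite{BBFJLS}; we prove what we need about it. Let $m\geq3$. Write the points of $V$ as $(v,w)\in\C^2\oplus\C^2$, so that the reflections of $D_m$ are $(v,w)\mapsto(\zeta_m^kw,\zeta_m^{-k}v)$. The functions
$$f=v_1w_2-v_2w_1,\qquad f_j=v_1^jv_2^{m-j}-w_1^jw_2^{m-j}\quad(0\leq j\leq m)$$
transform by the sign character of $D_m$. Off the origin, they generate the ideal of the reflection planes. Let $B$ be their normalized blow-up.

The fibre of $B$ over 0 has dimension at most 2. Indeed, put $t_k=v-\zeta_m^kw$. Then $v^m-w^m=\prod t_k$ in $\mathrm{Sym}^m\C^2$, and $t_j\wedge t_k$ is a constant multiple of $f$. Suppose that $(v,w)\to0$ and that $[f:v^m-w^m]$ has a limit other than $[1:0]$. Then $f=O(\prod|t_k|)$, so $t_j\wedge t_k=o(|t_j||t_k|)$, and all the $t_k$ become parallel. The limit thus lies on the cone over the rational normal curve.

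Let $\Gamma$ normalize $D_m$. It follows that $B/\Gamma$ is a crepant model of $V/\Gamma$. Suppose that $a$ is constant on the reflections of $D_m$ and zero on the others. By Lemma \ref{model}, the pair is Cartier if and only if $\chi\otimes\cO_B(a)$ descends to $B/\Gamma$.

This holds if $f^a$ and all the $f_j^a$ transform by $\chi$. Two points of $B$ give necessary conditions. The centre of the valuation $\mathrm{ord}_0$ is a point fixed by $\Gamma$, at which $f$ generates $\cO_B(1)$. The strict transform of the $v_1$-axis meets the central fibre at a point fixed by the stabilizer of this axis, at which $f_m$ generates $\cO_B(1)$. We obtain the following.
\begin{itemize}
\item For $D_3$ and $D_5$, every pair is Cartier.
\item For $D_5\times C_3$, a generator $h$ of $C_3$ acts on both $v$ and $w$ by $\mathrm{diag}(\zeta_3,\zeta_3^{-1})$. It fixes $f$ and multiplies $f_j$ by $\zeta_3^{2j-5}$. The pair is Cartier if and only if $\chi(h)=1$ and $3\mid a$.
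\item For $SD_{16}$, we have $g=\mathrm{diag}(\zeta_8^3,\zeta_8^{-1},\zeta_8,\zeta_8^{-3})$. It fixes $f$ and multiplies $f_j$ by $(-1)^{j+1}$. The pair is Cartier if and only if $\chi(g)=1$ and $a$ is even, that is, $\chi=1$.
\item For $D_6=D_3\times\{\pm1\}$, a pair is given by its values $(a,a')$ on the two classes of reflections. Taking $m=6$ shows that $(1,1)$ is Cartier. Taking $m=3$ shows that $(a,0)$ is Cartier if and only if $a$ is even. The condition is therefore $a\equiv a'\pmod2$, that is, $\chi(-1)=1$.
\end{itemize}
In each case this is admissibility.

\subsubsection{The group $GL_2(3)$}

The pairs are $(\sgn^a,a)$, where $\sgn$ is the sign of $\Gamma/\{\pm1\}=\mathfrak S_4$. The odd elements are the reflections and the elements of order 8. So we must show that the pair is Cartier exactly when $a$ is even.

Choose a unit vector $u\perp\Phi$. The group $\Gamma'=\langle\Gamma,u\rangle$ contains $\Gamma$ with index 2. Its reflections are those of $\Gamma$ together with $\pm u$. It is split, with $\Gamma'/R=\mathfrak S_4$, and the stabilizers of reflected points are $D_1$, $D_2$ or $D_3$. So the criterion for split groups applies to $\Gamma'$.

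Write $[b,a]$ for the pair of $\Gamma'$ with values $b$ on $\pm u$ and $a$ on the other reflections. For even $b$, its character is $\sgn^a$. An even element of $\Gamma$ fixing $(\ell_1,\ell_2)$ acts on $\ell_1\otimes\ell_2$ by a sixth root of unity. An element of order 8 acts by $\pm i$, and its fixed points are unreflected. By \eqref{fibre}, the pairs $[0,2]$ and $[6,1]$ are Cartier, while $[0,1]$ is not.

The terminalization $Y$ of $V/\Gamma$ is unique, since it has one exceptional divisor. Hence $u$ acts on it, and $Y/u$ is a crepant model of $V/\Gamma'$. Both $[0,a]$ and $(\sgn^a,a)$ are pulled back from the same Weil divisor class on $Y/u$. So $(1,2)$ is Cartier.

Suppose that $(\sgn,1)$ is Cartier. Then $u$ acts on this line bundle, trivially along the surface of $Y$ that comes from the planes of $\pm u$. So the bundle descends to $Y/u$ near this surface, and $[0,1]$ is invertible along $E_u$. Away from $E_u$, it coincides with $[6,1]$. Thus $[0,1]$ is Cartier, a contradiction. This ends the proof of Proposition \ref{local}.

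\section{\bf Beauville--Bogomolov lattice of a terminalization of the quotient by a finite symplectic group}

\subsection{Statement of the main theorems}

Call $r\in G$ a \emph{reflection} if it is an involution or is special. Let $m_r$ be its order and $F_r$ its fixed surface. Put
$$\widehat\Lambda=\Lambda\oplus\bigoplus_r\Z\eps_r,\qquad q(\eps_r)=-2,\qquad q(\eps_r,\eps_{r^{-1}})=1\ \text{ if }m_r=3,$$
all other products with the $\eps_r$ being zero. The group $G$ permutes the $\eps_r$ by conjugation. For $\alpha\in\Lambda$, let $L_\alpha$ be the topological line bundle with Chern class $\alpha$. Given a linearization of $L_\alpha$, let $\chi_x$ be the character of $G_x$ on the fibre at $x$.

\begin{defi}
Let $H_G$ be the group of all $\alpha+\sum a_r\eps_r\in\widehat\Lambda^G$ such that $L_\alpha$ has a $G$-linearization with the following properties:
\begin{itemize}
\item each reflection $r$ acts on $L_\alpha|_{F_r}$ by $\zeta_{m_r}^{a_r}$;
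\item for each $x\in X$, the pair $(\chi_x,a)$ is admissible for $G_x$.
\end{itemize}
\end{defi}
The second condition is empty outside finitely many points.

\begin{thm}\label{main}
Let $G$ be any finite group of symplectic automorphisms of $X$, and let $Y$ be a terminalization of $X/G$. Let $d$ be the greatest common divisor of the values of the bilinear form $q$ on $H_G$. Then the Beauville--Bogomolov lattice $H^2(Y,\Z)$ is isomorphic to $(H_G,q/d)$, and the Fujiki constant is $3d^2/|G|$.
\end{thm}

Let $e$ be the exponent of $G$ and let $N=\sum_{g\in G}g$. For a conjugacy class $c$ of involutions, put $\eps_c=\sum_{\iota\in c}\eps_\iota$. Let $e_c$ be the least common multiple of the orders of the elements having a power in $c$. Finally, put $\eps=\sum_c\eps_c$ and
$$K_G=N\Lambda+e\Lambda^G+\sum_c\Z\,e_c\eps_c.$$

\begin{thm}\label{formula}
Assume that $G$ has no special element.
\begin{itemize}
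\item[(1)] The lattices $H_G$ and $K_G$ coincide after inverting 2. They are equal if $|G|$ is odd.
\item[(2)] Assume that $|G|$ is even and that the Sylow 2-subgroups are cyclic or dihedral, $C_2^2$ included. Then $\Lambda^G$ contains a class $\delta\in2\Lambda^\vee\setminus2\Lambda$, and for any such class
\begin{equation}\label{closed}
H_G=K_G+\Z\,\frac e2(\delta+\eps).
\end{equation}
\end{itemize}
\end{thm}

Since $N\Lambda^\vee=|G|(\Lambda^G)^\vee$ and $\Lambda^\vee=\Lambda+\Z\,\delta/2$, we have
\begin{equation}\label{norm}
N\Lambda=|G|\cdot\{y\in(\Lambda^G)^\vee\mid q(y,\delta)\in2\Z\}.
\end{equation}
So \eqref{closed} involves only the abstract group $G$, the lattice $\Lambda^G$ and the class $\delta$.

\textbf{Remark}: For $G=C_2$, we have $\Lambda^G=U^3\oplus E_8(-2)\oplus\Z\delta$. Then $H_G=U(4)^3\oplus E_8(-2)\oplus\langle\delta+\eps,\delta-\eps\rangle$ and $d=2$. This is the theorem of \cite{Men15}. Some hypothesis is needed in (2). For the induced action of $C_2^4$, the variety $Y$ is smooth \cite{Fujiki}. A non-trivial character of $G$ then gives an element of $H_G$ whose coefficients $a_\iota$ do not all have the same parity.

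\subsection{Proof of Theorem \ref{main}}

\subsubsection{The group $H^2(Y,\Z)$}

Let $\rho:Y\to M=X/G$ be the terminalization, and let $M^\circ\subset Y$ be the image of the locus where $G$ acts freely. The complement of this locus in $X$ has codimension at least 2. So $H^2(M^\circ,\Z)=H^2_G(X,\Z)$ is the group of $G$-linearized topological line bundles on $X$. For $x\in X$, let $B_x$ be a small invariant ball and let $Y_x=\rho^{-1}(B_x/G_x)$. The singularities are rational, so $\mathrm{Pic}(Y_x)=H^2(Y_x,\Z)$ and $R^1\rho_*\Z=0$.

A class $\xi\in H^2(Y,\Z)$ restricts on $M^\circ$ to a linearized bundle $L_\alpha$. On $Y_x$ it restricts to an invertible sheaf $\cO(\chi,a)$, and comparison on $M^\circ\cap Y_x$ gives $\chi=\chi_x$. The integer $a_r$ is locally constant along the connected surface $F_r$. By Proposition \ref{local} and Lemma \ref{model}, we get a homomorphism
$$H^2(Y,\Z)\longrightarrow H_G,\qquad\xi\longmapsto\alpha+\sum a_r\eps_r.$$

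Suppose that $\xi$ maps to zero. Each pair $(\chi_x,0)$ is Cartier, so $\chi_x=1$ by Lemma \ref{model}(1). Thus $\xi$ vanishes on every $Y_x$ and comes from $H^2(M,\Z)$. Every element of $G$ has a fixed point, so $M$ is simply connected. Hence $H^2(M,\Z)$ is torsion free and embeds in $\Lambda$. Therefore $\xi=0$.

Conversely, take an element of $H_G$ with its linearization. The sheaves $\cO(\chi_x,a)$ on $Y_x$ are $\Q$-Cartier, because $Y$ is $\Q$-factorial. So they are invertible. Choose a continuous frame $\sigma_x$ of $L_\alpha$ on $B_x$ which transforms by $\chi_x$. If $f$ is a local generator of $\cO(\chi_x,a)$, then $f\sigma_x$ is a local frame of $L_\alpha/G$ over $M^\circ$. Near a point of $Y$ lying over $x'$, two such frames differ by a holomorphic unit on $Y$, times a nowhere zero $G_{x'}$-invariant continuous function near $x'$. These frames therefore define a topological line bundle on $Y$, with the required image.

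\subsubsection{The form}

We first show that
\begin{equation}\label{surface}
\int_{F_r}\beta^2=m_r\,q(\beta)\qquad\text{for }\beta\in\Lambda^r.
\end{equation}
For involutions this is in \cite{Men15}. Let $r$ be special. The surface $F_r$ deforms with $(X,r)$, so the left side vanishes on an open part of the quadric $q=0$ in $\Lambda^r\otimes\C$. It therefore equals $\kappa\,q(\beta)$ for a constant $\kappa$. Restriction to $F_r$ kills $(\Lambda^r)^\perp$, the rank of $\Lambda^r$ is 5, and $c_2(X)=\frac65q^{-1}$. Hence the normal bundle $\mathcal N$ satisfies $c_2(\mathcal N)=c_2(X)\cdot F_r=6\kappa$. If $\pm t$ are its Chern roots, the holomorphic Lefschetz formula reads
$$3=\int_{F_r}\frac1{(1-\zeta_3e^{-t})(1-\zeta_3^{-1}e^{t})}=\frac{c_2(\mathcal N)}6.$$
So $\kappa=3$.

By \cite{Nam01,Mat}, $Y$ has a Beauville--Bogomolov form satisfying the Fujiki relation. Let $q_Y$ be its positive multiple such that $\int_Y\xi^4=\frac3{|G|}q_Y(\xi)^2$. Then $q_Y=q$ on $\Lambda^G\otimes\Q$. The invariant vector $\sum a_r\eps_r$ corresponds to the $\Q$-divisor $E=-\sum a_rE_r/m_r$, summed over conjugacy classes. For $\beta\in\Lambda^G$ we have $\beta^3\cdot E=0$. So $E$ is orthogonal to $\Lambda^G$, and $\beta^2\cdot E^2=q(\beta)q_Y(E)/|G|$.

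We can also compute this number on slices transverse to the surfaces $F=F_r$:
$$\beta^2\cdot E^2=\frac1{|G|}\sum_Fm_F\,(E^2)_F\int_F\beta^2.$$
Here $m_F=m_r$, and $(E^2)_F$ is the self-intersection on the minimal resolution of the transverse $A_{m_F-1}$ singularity. It equals $m_F^{-2}\,q(\sum_{F_r=F}a_r\eps_r)$. By \eqref{surface}, we get $q_Y(E)=q(\sum a_r\eps_r)$. Thus $q_Y=q$ on $H_G$, and Theorem \ref{main} follows.

\subsection{Reduction to a Sylow subgroup}

From now on $G$ has no special element, hence no element of order 9 or 12. We prove Theorem \ref{formula} one prime at a time. Let $D=\alpha+\sum a_c\eps_c\in\widehat\Lambda^G$, let $p$ be a prime, and let $P$ be a $p$-subgroup of $G$. Consider two conditions.
\begin{itemize}
\item[(a)] For every $c$, the $p$-part of $e_c$ divides $2a_c$.
\item[(b)] The bundle $L_\alpha$ has a $P$-linearization in which each $g\in P$ has weight $w(g,x)$ at each of its fixed points $x$. Here $w(g,x)=(-1)^{2a_\iota/m}$ if $g$ has even order $m$ and $x\in F_\iota$, where $\iota=g^{m/2}$. In all other cases $w(g,x)=1$.
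\end{itemize}

\begin{lemme}\label{sylow}
Let $P$ be a Sylow $p$-subgroup. If $p=2$, assume that $P$ is cyclic or dihedral, or that $G=L_3(4)$. Then every element of $H_G$ satisfies (a) and (b). Conversely, if $D$ satisfies (a) and (b), then $nD\in H_G$ for some $n$ prime to $p$.
\end{lemme}
\begin{proof}
Let $D\in H_G$, with its linearization.

\emph{Odd $p$.} Let $g\in G_x$ have order $p$. If $G_x$ is not split, then $\chi_x(g)=1$. If it is split, $g$ acts trivially on $\cL$ at all its fixed points, because the stabilizer of a reflected point is generated by involutions. Apply \eqref{fibre} to all choices of eigenlines. We get $\chi_x(g)=1$, and $p$ divides $a_u$ for each reflection $u\in R$. This gives (b).

If $p\mid e_c$, some $\iota\in c$ commutes with an element $g$ of order $p$, which fixes a point $x\in F_\iota$. If $G_x$ is not split, it is $D_5\times C_3$ and $p=3$ divides $a_c$. If it is split, then $\iota\in R$, since otherwise $g\iota u$ would have order $4p$. This gives (a).

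\emph{The prime 2, at points of $F_\iota$.} Let $g$ have order $m=4$ or $8$, and let $x$ be one of its fixed points on $F_\iota$. Then $-1\notin G_x$, since $-g^{m/4}$ is a reflection of order 4. By Lemma \ref{nonsplit}, $G_x$ is split, with $R=\langle\iota\rangle$. Admissibility gives $\chi_x(g)\lambda^{\pm a_\iota}=1$ for a primitive $m$-th root of unity $\lambda$. This proves (a), and it proves (b) at these points.

It remains to show that $\chi_x(g)=1$ when a power of the 2-element $g$ acts on $T_xX$ by $-1$. This is clear unless $G_x$ is split, with $R=\{\pm1,\pm u\}$.

\emph{The group $L_3(4)$.} It has one class of involutions and its Sylow 2-subgroups have exponent 4. So $a$ is an even constant. If $g$ fixes $(\ell_1,\ell_2)$, it acts on $\ell_1\otimes\ell_2$ by $\pm1$, and its weight on $\cL$ is $\chi_x(g)$. This weight is 1 at an unreflected point by admissibility. It is also 1 at a reflected point, whose stabilizer is generated by reflections with $a$ even.

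\emph{Dihedral $P$.} It is enough to prove that $a_t\equiv a_{\iota t}\pmod2$ for every four-group $A=\langle\iota,t\rangle$. Indeed, all the $a_c$ then have the same parity. A Sylow 2-subgroup of $G_x$ is $D_2$ or $D_4$, generated by reflections, so $\chi_x$ is trivial on its rotations.

Suppose that $a_t\not\equiv a_{\iota t}$. Then $t$ and $\iota t$ are not conjugate, so $A$ is a Sylow 2-subgroup of the centralizer of $\iota$. Suppose first that this centralizer contains a second four-group. The two generate $D_{2k}$ with $k$ odd, hence $D_6$. The group $A$ fixes one of the 27 fixed points of $C_3\subset D_6$, say $y$, and $\iota$ acts on $T_yX$ by $-1$. The group $G_y$ centralizes $\iota$ and has no normal four-group, so it is not split. Hence $(-1)^{a_t+a_{\iota t}}=\chi_y(\iota)=1$, a contradiction.

So $A$ is the only four-group containing $\iota$. Among the 28 isolated fixed points of $\iota$, the weight is then $-1$ exactly at those fixed by $A$. By (F3), we may identify the 28 points with the couples of fixed points of $\iota$ on a K3 surface. Since $t$ permutes these eight points freely, $A$ fixes four couples. But by \eqref{weights} below, the number of weights $-1$ is $k(8-k)$ or $28-k(8-k)$ for some $0\leq k\leq8$. This is never 4.

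\emph{The converse.} Assume (a) and (b). Tensor induction from $P$ gives a $G$-linearization of $L_\alpha^{[G:P]}$. The function $w$ is invariant under conjugation and satisfies $w(g^k,x)=w(g,x)^k$. Decomposing $G/P$ into $g$-orbits, we see that each $p$-element $g$ has weights $w(g,x)^{[G:P]}$. Now multiply once more by the prime-to-$p$ part of $|G|$. Only the conditions on $p$-elements remain to be checked.

For non-split stabilizers they follow at once from (a) and (b). For split stabilizers they follow from \eqref{fibre}, as in the computations above, if $p$ is odd, if $|R|=2$ or if $G=L_3(4)$. In the remaining case, every non-trivial 2-element of $G_x/R$ is the image of a reflection, so it fixes no unreflected point.
\end{proof}

\subsection{Groups induced from a K3 surface}

Let $P$ be one of the groups in (F3), with exponent $e_P$. Condition (b) is invariant under deformation of $(X,P)$. So we may take $X=S^{[2]}$ and write $\alpha=\beta+b\delta_P$, where $\delta_P$ is half the diagonal and $\beta$ lies in $T=H^2(S,\Z)^P$.

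On a simply connected manifold, give a line bundle with invariant Chern class a unitary connection with invariant curvature. By a \emph{lift} of $g$ we mean a lift preserving the connection. The lifts form a central extension by $U(1)$, and the linearizations correspond to its splittings.

A lift $\tilde g$ to $L_\beta$ induces a lift to $L_\alpha$, through the natural action on $\cO(-\delta_P)=\det\cO_S^{[2]}$. Every lift to $L_\alpha$ arises in this way, from a couple $\pm\tilde g$. Let $l_y$ be the weight of $\tilde g$ at $y\in S^g$. The weights on $L_\alpha$ are
\begin{equation}\label{weights}
\begin{array}{ll}
l_yl_{y'}&\text{at }y+y',\text{ where }y\neq y'\text{ are fixed},\\
(-1)^b\,\tilde g^2|_y&\text{at }y+gy,\text{ where }g^2y=y\neq gy,\\
l_y^2\lambda^b&\text{at a double point along an eigenline with eigenvalue }\lambda.
\end{array}
\end{equation}

\begin{lemme}\label{k3}
Assume (a). Then (b) holds if and only if $\beta\in N_PH^2(S,\Z)+e_PT$ and every $g\in P$, of order $m$, satisfies the following: $m\mid b$ if $m$ is odd, and $b\equiv a_{g^{m/2}}\pmod m$ if $m$ is even.
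\end{lemme}
\begin{proof}
Call $\tilde g$ \emph{neutral} if all the $l_y$ equal 1. Neutral lifts are unique, so they are compatible with powers and conjugation. Let $T_1\subset T$ consist of the classes for which every $g$ has a neutral lift. Let $T_0\subset T_1$ consist of those for which the neutral lifts form a group; this is the pullback of $H^2(S/P,\Z)$. Put $T_N=N_PH^2(S,\Z)=|P|T^\vee$ and $T'=T_N+e_PT$. Clearly $T'\subset T_1$.

We claim that $T'=T_0$ if $p$ is odd, and $T'=T_1$ if $p=2$. Let $S^\circ$ be the locus where $P$ acts freely; it is simply connected. Duality gives $H^2(S/P,\Z)=H_2(S^\circ/P,\Z)$. By the exact sequence
$$H_2(S^\circ,\Z)\to H_2(S^\circ/P,\Z)\to H_2(P,\Z)\to0,$$
we have $[T_0:T_N]\leq|H_2(P,\Z)|$. This proves the claim for cyclic $P$.

For $P=D_2$, $D_4$ and $C_3^2$, the lattice $T$ has rank 10, 7 and 6. Its discriminant group is $C_2^6\times C_4^2$, $C_4^5$ and $C_3^4\times C_9$ respectively \cite{Hashimoto}. Hence $[T':T_N]=[T:T\cap pT^\vee]$ equals 4, 4 and 3.

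For $C_3^2$ we have $[T_0:T_N]\leq3$. Also $3T\subset T_0$, because a central extension of $C_3^2$ by $U(1)$ has a subgroup of exponent 3 mapping onto $C_3^2$. So $T'=T_0$.

For dihedral $P$, let $s,s'$ be generating involutions and let $\beta\in T_1$. Conjugation by $\tilde s$ inverts both $\tilde s\tilde s'$ and the neutral lift of $ss'$, so these two differ by a sign. Thus the neutral lifts form a group up to sign, and $[T_1:T_0]\leq2$. As $[T_0:T_N]\leq2$, we get $T'=T_1$. The claim is proved.

Now assume (b). By \eqref{weights}, $l_yl_{y'}=1$ for $y\neq y'$, and $m\mid2b$. If $m\neq8$, then $g$ has at least three fixed points on $S$, so one of $\pm\tilde g$ is neutral. If $m=8$, then $\tilde g^2$ has constant weights, equal to 1 by the second line of \eqref{weights}. So $l_y^2=1$, and again one of $\pm\tilde g$ is neutral. The third line now gives the congruences on $b$.

Thus $\beta\in T_1$. The neutral lifts induce a linearization of $L_\alpha$, so they form a group up to sign, and $2\beta\in T_0$. As $|P|T\subset T_0$, we get $\beta\in T_0$ when $p$ is odd. In all cases $\beta\in T'$.

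Conversely, if $\beta\in T'$, the neutral lifts form a group up to sign. So they induce a linearization of $L_\alpha$. By \eqref{weights} and the congruences, its weights are the $w(g,x)$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{formula}}

We work over $\Z_{(p)}$. If $p\nmid|G|$, both sides equal $\widehat\Lambda^G$. Otherwise let $P$ be a Sylow $p$-subgroup.

The group $P$ is $C_{11}$ or appears in (F3). For $p\neq3$ this follows from (F1), (F2) and Lemma \ref{groups}. For $p=3$, the group $P$ has exponent 3, and its non-trivial elements have trace 5 on $\Lambda$ by (F3). So $\Lambda^P$ has rank $5+18/|P|$, which forces $|P|\leq9$.

For odd $p$, condition (b) says that $\alpha\in N_P\Lambda+e_P\Lambda^P$. This is Lemma \ref{k3}, except when $P=C_{11}$. In that case (b) means that $\alpha$ descends to $X/P$, which is true for norms. Conversely, if $\alpha$ descends, it comes from a compactly supported class on the smooth locus of $X/P$. For $\gamma\in\Lambda^P$, the class $c_2(X)\gamma$ also descends to that locus. So $30\,q(\alpha,\gamma)=\int_X c_2(X)\alpha\gamma$ is divisible by 11. Hence $\alpha\in11(\Lambda^P)^\vee=N_P\Lambda$.

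By Lemmas \ref{sylow} and \ref{k3}, $H_G$ is therefore the $G$-invariant part of
$$N_P\Lambda+e_P\Lambda^P+\sum_c\Z_{(p)}e_c\eps_c,$$
with the additional generator $\frac{e_P}2(\delta_P+\eps)$ when $p=2$. In that case $\delta=\sum_{g\in G/P}g\delta_P$ is $G$-invariant and lies in $2\Lambda^\vee\setminus2\Lambda$. Any class with these properties is congruent to $\delta_P$ modulo $2\Lambda^P$, so it can replace $\delta_P$.

Finally, averaging over $G/P$ projects $\Lambda^P$ onto $\Lambda^G$, and $N_P\Lambda$ onto its submodule $N\Lambda$. This proves Theorem \ref{formula}.

\section{\bf Application to fourfolds with small second Betti number}

\subsection{Construction}

The simple groups $L_2(11)$, $\mathfrak A_7$ and $L_3(4)$ act on manifolds of $K3^{[2]}$-type with an invariant lattice $T=\Lambda^G$ of rank 3. Each has one class of involutions, so $b_2(Y)=4$. These are the examples of \cite{DKPW}. They contain no special element. Indeed, each element of order 3 lies in a subgroup $\mathfrak A_4$, whose invariant lattice would otherwise have rank $(23+21-32)/12=1$.

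We take the following data from \cite{HM}; see also \cite[Table 2]{Wawak}. For each group the coinvariant lattice is unique, of discriminant 121, 105 and 84 respectively, and the discriminant of $T$ is twice as large. Hence $T$ contains a class $\delta\in2\Lambda^\vee\setminus2\Lambda$, and the possible lattices $T$ lie in one genus. The table lists one of them for each group.
$$\begin{array}{c|c|c|c|c|c}
G&|G|&e&e_c&q(\eps)&T\\\hline
L_2(11)&660&330&6&-110&\mat216\oplus(22)\\
\mathfrak A_7&2520&420&12&-210&A_2\oplus(70)\\
L_3(4)&20160&420&4&-630&A_2(2)\oplus(14)
\end{array}$$
Here $A_2$ is positive definite. The class $\delta$ pairs evenly with $T$ and has square $6$ modulo 8, and these properties determine it modulo $2T$. So we can take for $\delta$ a generator of the last summand.

Theorem \ref{formula} covers the first two groups. The third needs one more argument.

\begin{lemme}
Formula \eqref{closed} holds for $G=L_3(4)$.
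\end{lemme}
\begin{proof}
We must show that $H_G=4T+4\Z\eps+2\Z(\delta+\eps)$ over $\Z_{(2)}$. Let $P$ be a Sylow 2-subgroup. It has order 64 and contains 27 involutions. Let $a$ be even, and suppose that each $g\in P$ has a lift to $L_\alpha$ with weights $w(g,x)$. By the Lefschetz formula, the trace of this lift on the index of $L_\alpha$ is
$$\phi(1)=3+\frac{5q(\alpha)}4+\frac{q(\alpha)^2}8,\qquad\phi(\iota)=3+\frac{q(\alpha)}4,\qquad\phi(g)=2+(-1)^{a/2},$$
where $\iota$ has order 2 and $g$ has order 4. The second value uses \eqref{surface}. For the third, $g$ has eight fixed points on $F_{g^2}$, each with local factor $1/8$, and eight others, each with local factor $1/4$.

Take $a\in\{0,2\}$ and $\alpha\in a\delta+4T$. The lifts exist by Lemma \ref{k3}, applied to cyclic subgroups. We can write $q(\alpha)=32k-4a$. Let $\psi$ be the character of degree 20 given by the action on $\mathbb P^2(\mathbb F_4)$; its values on elements of order 1, 2 and 4 are 20, 4 and 0. Then $\phi$ differs from $3-a+2k\psi$ by an integer multiple of the regular character of $P$. So $\phi$ is a virtual character of odd degree.

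As the index has odd dimension, $L_\alpha$ admits a $P$-linearization. It differs from our lifts by a class function $f$ whose values are roots of unity, and $f\phi$ is a virtual character. Now $\phi$ is a unit in the representation ring of $P$ localized at 2. So the scalar products of $f$ with the irreducible characters lie in $\Z_{(2)}$. They become algebraic integers when multiplied by 64, hence they are integers. As $f$ has norm 1 and $f(1)=1$, it is a linear character. So (b) holds, and Lemma \ref{sylow} gives one inclusion.

Conversely, let $\alpha+a\eps\in H_G$. Then $a$ is even, and by the first inclusion we may assume that $a=0$. Lemma \ref{k3}, applied to a subgroup $C_4$, gives $q(\alpha,T)\subset4\Z$. Hence $\alpha=2\gamma$ with $\gamma\in T$. The average of $\phi$ over $P$ is $3+q(\alpha)/8+q(\alpha)^2/512$. It must be an integer, so $8\mid q(\gamma)$. In the 2-adic lattice $A_2(2)\oplus(14)$, this forces $\gamma\in2T$.
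\end{proof}

\subsection{The results}

\begin{cor}
For every symplectic action of one of the following groups on a manifold of $K3^{[2]}$-type, the Beauville--Bogomolov lattice and the Fujiki constant of $Y$ are as follows.
$$\begin{array}{c|c|c}
G&H^2(Y,\Z)&\text{Fujiki constant}\\\hline
L_2(11)&\mat{10}5{30}\oplus\mat232&17820\\[2pt]
\mathfrak A_7&A_2(35)\oplus(3)\oplus(-1)&30240\\[2pt]
L_3(4)&A_2(70)\oplus\mat232&3780\\[2pt]
D_4&(1)^3\oplus(-1)^8&96
\end{array}$$
\end{cor}
\begin{proof}
For the first three groups, write $T=J\oplus\Z\delta$ as in the first table. By \eqref{closed} and \eqref{norm}, $H_G$ is respectively
$$330J^\vee\oplus\langle15\delta\pm3\eps\rangle,\qquad420J\oplus\langle6\delta\pm6\eps\rangle,\qquad420J\oplus\langle30\delta\pm2\eps\rangle.$$
We find $d=1980$, $5040$ and $5040$, and Theorem \ref{main} gives the stated values. Another lattice $T$ in the same genus gives a result in the same genus. These three indefinite genera have one class each, by \cite[Chapter 15, Theorem 21]{CS}.

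For $D_4$, use (F3) and put $T=H^2(S,\Z)^G$. Let $\iota$ be the central involution, and let $c,c'$ be the other two classes of involutions. Then
$$H_G=(8T^\vee+4T)\oplus\langle2\delta+2\eps_\iota,\ 2\delta-2\eps_\iota,\ 2\eps_c,\ 2\eps_{c'}\rangle.$$
The discriminant group of $T$ is $C_4^5$, so $q/16$ is unimodular on the first summand. The last four vectors are orthogonal and have square $-16$. Hence $d=16$, and $H^2(Y,\Z)$ is odd and unimodular of signature $(3,8)$.
\end{proof}

\end{document}
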